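# The random Lotka–Volterra model: exact range of the Parisi formula and the replica symmetry threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gueddari and Hachem proved a Parisi formula for the invariant measure of the Lotka–Volterra diffusion with deformed GOE interactions. We extend it to its optimal parameter range, which is strictly larger than theirs, and show that the variational problem is attained. For disorder strength $\kappa\le1/\sqrt2$ we solve it: the model is replica symmetric, and the free energy is determined by three scalar equations. This threshold is sharp. For every $\kappa>1/\sqrt2$, replica symmetry breaks at small immigration, and just above $1/\sqrt2$ the breaking is full. We also show that the Parisi measure need not be unique.

## 1. Introduction

### 1.1 The model and previous results

Fix $\kappa>0$, $\alpha\in\mathbb R$, a temperature $T>0$ and an immigration rate $\phi\ge T$. Put $\beta=1/T$ and $p=\phi/T\ge1$. Let $W$ be an $n\times n$ GOE matrix with off-diagonal variance $1$. Define
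$$\Sigma=\frac{\kappa}{\sqrt n}W+\frac\alpha n\mathbf 1\mathbf 1^\top,\qquad \mathcal H(x)=\tfrac12x^\top(\Sigma-I)x+\sum_ix_i+(\phi-T)\sum_i\log x_i,$$
$$\lambda_n=\max_{e\ge0,\,|e|=1}e^\top\Sigma e,\qquad f_n=\frac Tn\log\int_{\mathbb R_+^n}e^{\beta\mathcal H(x)}dx\in(-\infty,\infty].$$
When $\lambda_n<1$ and $T<\phi$, the normalized measure $e^{\beta\mathcal H}dx$ is the invariant law of the Lotka–Volterra SDE [GH]. Given a cutoff $\varepsilon_0>0$, let $\tilde f_n$ be $f_n$ with $\Sigma$ replaced by $\Sigma\,1_{\{\lambda_n<1-\varepsilon_0\}}$.

Throughout, $Z$ is a standard Gaussian and $B$ is a standard Brownian motion. Set
$$N(s)=\mathbb P(s+Z>0),\qquad m(s)=\mathbb E(s+Z)_+,\qquad d(s)=\mathbb E(s+Z)_+^2=s\,m(s)+N(s),$$
$$\lambda_+(\alpha,\kappa)=\kappa\,\frac{d(s)+N(s)}{\sqrt{d(s)}},\qquad\text{where $s$ is the unique solution of }\ \kappa s=\frac{\alpha\, m(s)}{\sqrt{d(s)}}.\tag{1}$$
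Montanari and Richard [MR] proved that $\lambda_n\to\lambda_+$ almost surely when $\alpha\ge0$. In particular, the limit is $\sqrt2\kappa$ when $\alpha=0$.

To my knowledge, the best result on the free energy is the main theorem of Gueddari and Hachem [GH, Theorem 7 and Proposition 8]. It says that if $\lambda_+<1$ and $T<\phi$, then $\mathbb E\tilde f_n$ converges to an infinite-dimensional sup-inf of Parisi type. They leave three questions open.

1. Is the formula infinite when $\lambda_+>1$?
2. Is it attained, and by a unique compactly supported measure?
3. At low temperature and immigration, is this measure a Dirac mass for $\kappa<1/\sqrt2$, and infinitely supported for $\kappa>1/\sqrt2$? This is the prediction from physics [Bu, BBC, ARCB].

The noiseless equilibrium was analysed in [AHMN] in the concave regime, which requires $\kappa\le1/2$. Parisi formulas for bounded spins are proved in [Pa, CI]. For the Ising Sherrington–Kirkpatrick model, the structure of the Parisi measure was determined by Zhou [Zh] near criticality and then by Lopatto [Lo]. Those results concern $\pm1$ spins and do not cover this model.

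### 1.2 New results

For $R\in(0,\infty]$ let
$$G^R_c(v)=T\log\int_0^Rx^{p-1}e^{\beta(vx-cx^2/2)}dx .$$
Let $\Omega=\{(D,h):h>0,\ h^2<D\}$. Here $D$ and $h$ stand for $|x|^2/n$ and $\sum x_i/n$. For a probability measure $\zeta$ on $[0,D]$, write $y(t)=\beta\zeta([0,t])$. For $c,a\in\mathbb R$ define
$$U^R(\zeta,c,a)=\sup_\xi\mathbb E\Big[G_c^R\Big(a+\kappa^2\!\int_0^D\!y\,\xi\,dt+\kappa B_D\Big)-\frac{\kappa^2}2\int_0^D\!y\,\xi^2dt\Big],\tag{2}$$
where $\xi$ ranges over bounded progressively measurable processes. This is the Auffinger–Chen form [AC1] of the Parisi recursion. Put
$$\mathcal P^R_{D,h}(\zeta,c,a)=U^R(\zeta,c,a)-\frac{\kappa^2}2\int_0^Dt\,y(t)\,dt+\frac{(c-1)D}2+(1-a)h+\frac{\alpha h^2}2 .$$
We omit $R$ when $R=\infty$, and set
$$\Psi(D,h)=\inf_{\zeta,c,a}\mathcal P_{D,h}(\zeta,c,a),\qquad\mathcal F=\sup_\Omega\Psi .$$
Remark 8 checks that $\mathcal F$ is the expression of [GH] in the present units.

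**Theorem 1 (optimal range).**

(a) For each $(D,h)\in\Omega$, the functional $\mathcal P_{D,h}$ has a unique minimizer.

(b) $\lambda_n$ converges almost surely to a constant $\Lambda(\alpha,\kappa)$. For every $\alpha<0$ we have $\Lambda<\lambda_+$.

(c) If $\Lambda<1$, then $\Psi$ attains its supremum, $f_n\to\mathcal F$ almost surely, and $\mathbb E\tilde f_n\to\mathcal F$ for every $\varepsilon_0\in(0,1-\Lambda)$. If $\Lambda\ge1$, then $\mathcal F=\infty$ and $f_n\to\infty$ almost surely.

Both $\Lambda$ and $\lambda_+$ are homogeneous in $(\alpha,\kappa)$, so every ray with $\alpha<0$ contains points where $\Lambda<1<\lambda_+$. Thus the answer to Question 1 is yes for $\alpha\ge0$, and no in general for $\alpha<0$. Part (b) also corrects [GH, Proposition 4], which asserts $\Lambda=\lambda_+$ for all $\alpha$. Their free energy theorem uses only $\Lambda\le\lambda_+$ and is unaffected.

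When $\Lambda<1$, a *Parisi measure* is the minimizing $\zeta$ at a maximizer of $\Psi$. Statements about replica symmetry below refer to these measures.

**Theorem 2 (replica symmetry).** Let $\kappa\le1/\sqrt2$ and $\Lambda<1$. For all $0<T\le\phi$, every Parisi measure is a Dirac mass, and
$$\lim_n f_n=\max\Big\{\mathbb E\,G_{1-\kappa^2\chi}(V)-\frac{\alpha h^2}2-\frac{\kappa^2q\chi}2-\frac{T\kappa^2\chi^2}4\Big\},\qquad V=1+\alpha h+\kappa\sqrt q\,Z.$$
The maximum is over the positive solutions $(h,q,\chi)$, with $\kappa^2\chi<1$, of
$$h=\mathbb E\,G'_{1-\kappa^2\chi}(V),\qquad q=\mathbb E\,G'_{1-\kappa^2\chi}(V)^2,\qquad\chi=\mathbb E\,G''_{1-\kappa^2\chi}(V).\tag{3}$$

This covers every model with $\alpha\ge0$ and finite free energy, since then $\Lambda\ge\sqrt2\kappa$. It includes the range $1/2<\kappa\le 1/\sqrt2$, where the Gibbs measure is not log-concave.

**Theorem 3 (replica symmetry breaking).** Let $\kappa>1/\sqrt2$ and $\Lambda<1$.

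(a) There is $\phi_0(\alpha,\kappa)>0$ such that no Parisi measure is a Dirac mass when $0<T\le\phi\le\phi_0$.

(b) There is an absolute constant $\kappa_1>1/\sqrt2$ with the following property. For $\kappa\le\kappa_1$ and all $0<T\le\phi$, the support of every Parisi measure is an interval, possibly a point, and the measure has a smooth density in its interior.

Hence full replica symmetry breaking holds for $1/\sqrt2<\kappa\le\kappa_1$ and $\phi\le\phi_0$.

The hypothesis $\Lambda<1$ can be met for every $\kappa$, because $\lambda_+\to0$ as $\alpha\to-\infty$.

**Theorem 4 (non-uniqueness).** Fix $\alpha=0$ and $p=\phi/T\ge1$. For every sufficiently large $T$, there is $\kappa<1/\sqrt2$ for which there are at least two distinct Parisi measures.

So in Question 2, attainment holds but uniqueness fails in general.

One part of Question 3 remains open. For $\kappa>\kappa_1$ we prove symmetry breaking, but not infinite support. Our value $\kappa_1=(1+10^{-5})/\sqrt2$ is very close to the threshold and is not optimized.

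Section 2 adapts the control method of [AC1, JT] to unbounded spins. The main new ingredients are the susceptibility bound of Lemma 10 and its use in Section 5. The letter $K$ denotes constants that may change from line to line.

## 2. The variational problem

Put $c_0=c-\kappa^2\int_0^Dy\,dt$. Call $(\zeta,c,a)$ *regular* if $R<\infty$, or if $R=\infty$ and $c_0>0$. Write $u_k=\partial_v^ku$.

**Lemma 5.** For regular data, the equation
$$\partial_tu+\tfrac{\kappa^2}2(u_2+y\,u_1^2)=0,\qquad u(D,\cdot)=G^R_c,$$
has a solution, in integrated form in $t$, with the following properties.

- Each $u_k$ is jointly continuous in $(t,v,\zeta,c)$. For $k\ge2$ it is bounded in $(t,v)$, locally uniformly in $(\zeta,c)$.
- We have $u_1,u_2>0$. If $R=\infty$, then $u_2\le1/c_0$.
- We have $U^R=u(0,a)$. The supremum in (2) is unchanged over square-integrable controls. It is attained there by $\xi_t=u_1(t,X_t)$, where $X_0=a$ and $dX_t=\kappa^2y\,u_1(t,X_t)\,dt+\kappa\,dB_t$.

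*Proof.* Let $\langle\cdot\rangle$ denote the single-site probability law associated with $G^R_c(v)$. Then $\partial_v^kG^R_c$ is $T^{1-k}$ times its $k$th cumulant. If $R=\infty$, this law is $\beta c$-strongly log-concave, since $p\ge1$. The Brascamp–Lieb inequality gives $G_c''\le1/c$, and concentration bounds the higher cumulants uniformly in $v$.

First let $y$ be a step function. Backwards across an interval of length $\tau$ on which $y=\mu$, the solution is given by the Cole–Hopf map
$$g\mapsto\mu^{-1}\log\mathbb E\,e^{\mu g(\cdot+\kappa\sqrt\tau Z)},$$
read as a plain expectation if $\mu=0$. The new second derivative is $\tilde{\mathbb E}g''+\mu\widetilde{\operatorname{Var}}\,g'$, computed under the tilted law of $\kappa\sqrt\tau Z$.

Suppose $0\le g''\le1/b$ with $b>\kappa^2\mu\tau$. The tilted law is then strongly log-concave with constant $1/(\kappa^2\tau)-\mu/b$. By Brascamp–Lieb, the new second derivative is at most $1/(b-\kappa^2\mu\tau)$. Iterating gives $0\le u_2\le1/c_0$ when $R=\infty$.

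If $R<\infty$, note that the map replaces $g'$ and $g''+\mu g'^2$ by their tilted means. As $y$ is nondecreasing, this gives $0\le u_1\le R$ and $0\le u_2\le\beta R^2$. In both cases the higher derivatives are sums of tilted joint cumulants of $g',g'',\dots$, and so are bounded.

To make these bounds uniform, differentiate the equation:
$$\Big(\partial_t+\frac{\kappa^2}2\partial_v^2+\kappa^2yu_1\partial_v\Big)u_k=-\frac{\kappa^2y}2\sum_{j=1}^{k-1}\binom kj u_{j+1}u_{k-j+1}.\tag{4}$$
For $k\ge3$, the right side is $-k\kappa^2yu_2u_k$ plus terms of lower order. The Feynman–Kac formula and induction bound $u_k$ independently of the number of steps. The case $k=1$ and Grönwall's lemma then bound $u_1(t,0)$.

The difference of two solutions $u,\tilde u$ solves a linear equation with Lipschitz drift $\frac{\kappa^2}2y(u_1+\tilde u_1)$ and source $\frac{\kappa^2}2(y-\tilde y)\tilde u_1^2$. Hence
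$$|u-\tilde u|\le K(1+v^2)\big(\|y-\tilde y\|_{L^1}+|c-\tilde c|\big).$$
Together with the derivative bounds, this extends the solution and (4) continuously to all regular data.

By (4), from any starting point $u_1(t,X_t)$ is a martingale and $u_2(t,X_t)$ is a supermartingale. Their terminal values are positive, so $u_1,u_2>0$.

Finally, let $X^\xi$ be the process driven by a square-integrable control $\xi$. By Itô's formula, its payoff in (2) is
$$u(0,a)-\frac{\kappa^2}2\,\mathbb E\int_0^D y\,\big(\xi_t-u_1(t,X_t^\xi)\big)^2dt.$$
The payoff is continuous in $L^2$, and bounded controls are dense. ∎

Inside expectations, $u_k$ is evaluated at $(t,X_t)$. Put $\Gamma(t)=\mathbb Eu_1^2$. Equation (4) and Itô's formula give
$$\Gamma'=\kappa^2\mathbb Eu_2^2,\qquad(\mathbb Eu_2)'=-y\Gamma',\qquad\Gamma''=\kappa^4\,\mathbb E[u_3^2-2yu_2^3],\tag{5}$$
the last two almost everywhere. On an open interval where $y$ is constant, $\Gamma$ is smooth and
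$$\Gamma'''=\kappa^6\,\mathbb E[u_4^2-12y\,u_2u_3^2+6y^2u_2^4].\tag{6}$$

**Lemma 6.** Let $(D,h)\in\Omega$ and $J(q)=\int_q^D(\Gamma(t)-t)\,dt$.

(i) A regular triple minimizes $\mathcal P^R_{D,h}$ if and only if
$$u_1(0,a)=h,\qquad\Gamma(D)+T\,\mathbb Eu_2(D,X_D)=D,\qquad\operatorname{supp}\zeta\subset\operatorname*{argmin}_{[0,D]}J.\tag{7}$$
In that case $\operatorname{supp}\zeta\subset[h^2,D)$, and
$$\Gamma(q)=q,\qquad\Gamma'(q)\le1\qquad(q\in\operatorname{supp}\zeta).\tag{8}$$

(ii) $\mathcal P_{D,h}$ has a unique minimizer, and it is regular. Moreover, $\inf\mathcal P^R_{D,h}\uparrow\Psi(D,h)$ as $R\to\infty$.

*Proof.* (i) For a fixed control, the payoff in (2) is convex in $(\zeta,c,a)$. Hence $\mathcal P^R$ is convex. Along a segment of regular triples, differentiating with the optimal control frozen gives a subgradient. This subgradient is continuous by Lemma 5, so it is the derivative.

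Since $\langle x^2\rangle=G'^2+TG''$, the derivatives in $a$, in $c$, and in the direction $\tilde\zeta-\zeta$ are
$$u_1(0,a)-h,\qquad\tfrac12\big(D-\Gamma(D)-T\,\mathbb Eu_2(D,X_D)\big),\qquad\frac{\beta\kappa^2}2\int J\,d(\tilde\zeta-\zeta).$$
This proves the criterion (7). Under (7), $J'(0)=-h^2<0$ and $J'(D)>0$. So the minima of $J$ are interior, which gives (8). Also $q=\Gamma(q)\ge\Gamma(0)=h^2$ on the support.

(ii) *Existence.* Choose three bounded probability densities with compact support in $(0,\infty)$ whose moment pairs $(m_2,m_1)$ form a triangle with $(D,h)$ in its interior. For large $R$, the control $\xi=0$ and Jensen's inequality give
$$U^R\ge G_c^R(a)\ge am_1-cm_2/2-K$$
for each of the three. Hence, for some $\delta>0$,
$$\mathcal P^R_{D,h}\ge\delta(|a|+|c|)-K,\tag{9}$$
uniformly for large $R$ and locally uniformly in $(D,h)$.

For large finite $R$, the continuous functional $\mathcal P^R$ therefore has a minimizer. Since $\inf\mathcal P^R\le\Psi<\infty$, these minimizers have a limit point $z=(\zeta,c,a)$ as $R\to\infty$. By (i), $\operatorname{supp}\zeta\subset[h^2,D]$.

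Monotone convergence in (2) gives $\mathcal P=\sup_{R<\infty}\mathcal P^R$. In particular, $\mathcal P$ is lower semicontinuous. For each finite $R'$ we have $\mathcal P^{R'}(z)\le\lim_R\inf\mathcal P^R\le\Psi$. Thus $z$ minimizes $\mathcal P$, and $\inf\mathcal P^R\uparrow\Psi$.

*Regularity.* For $L\ge2$, restricting the integral to $[L-1,L+1]$ gives $G_c(v)\ge vL-cL^2/2-|c|/6$. Let $E=\{a+\kappa B_{h^2}>1\}$ and take the control $\xi_t=L\,1_E1_{\{t\ge h^2\}}$. Use the last bound with $L$ on $E$, and with $2$ in place of $L$ off $E$. This gives
$$U(z)\ge\mathbb P(E)\,(L-c_0L^2/2)-K.$$
Since $U(z)<\infty$ and $L$ is arbitrary, $c_0>0$.

*Uniqueness.* Let $\tilde z$ be another minimizer. Moving it along the segment towards $z$, we may assume that it is regular. Let $\xi$ be the optimal control at the midpoint. The map $(c,v)\mapsto G_c(v)$ is strictly convex, so equality in the convexity inequality forces $c=\tilde c$ and
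$$a-\tilde a+\kappa^2\int_0^D(y-\tilde y)\,\xi\,dt=0\quad\text{almost surely}.$$
As $\xi$ is a martingale, the variance of the left side is $\kappa^4\int_0^D\big(\int_t^D(y-\tilde y)\big)^2\Gamma'(t)\,dt$. Since $\Gamma'>0$, we get $y=\tilde y$, and then $a=\tilde a$. ∎

This proves Theorem 1(a).

**Lemma 7.** $\Psi$ is $C^1$, and $\nabla\Psi=\big(\frac{c-1}2,\ 1+\alpha h-a\big)$, where $(\zeta,c,a)$ is the minimizer at $(D,h)$. In particular, $c=1$ and $a=1+\alpha h$ at every maximizer of $\Psi$.

*Proof.* Let $(D',h')=(D+\delta,h+\eta)$, and let $\zeta$ be supported in $[0,\min(D,D')]$. Then $y=\beta$ between $D$ and $D'$, where the Cole–Hopf map only shifts $c$. Consequently,
$$\mathcal P_{D',h'}(\zeta,c+\beta\kappa^2\delta,a)-\mathcal P_{D,h}(\zeta,c,a)=\frac{c-1}2\delta+(1+\alpha h-a)\eta+\frac{\beta\kappa^2\delta^2}4+\frac{\alpha\eta^2}2.\tag{10}$$
This holds for finite $R$ and passes to $R=\infty$, where the two functionals are finite together.

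Let $z$ and $z'$ be the minimizers at $(D,h)$ and $(D',h')$, and let $(\delta,\eta)\to0$. The measure in $z$ is supported in $[0,D)$, so (10) applies to $z$. This gives the upper first-order bound on $\Psi(D',h')-\Psi(D,h)$.

By (9), the triples $z'$ are then precompact. Use (10) to place them all on $[0,D+1]$. Lower semicontinuity and uniqueness give $z'\to z$. Moreover,
$$\max\operatorname{supp}\zeta'\le\Gamma_{z'}(D')\to\Gamma_z(D)<D.$$
So (10) also applies to $z'$, and gives the matching lower bound. ∎

We will use the elementary inequality
$$G_{c+c'}(v+v')\le \frac{v_+^2}{2c}+G_{c'}(v')\qquad(c,c'>0).\tag{11}$$

**Remark 8.** Let $\Theta(D,a)=\inf_{\zeta,c}\{U-\frac{\kappa^2}2\int ty+\frac12(c-1)D\}$. With $c=1-2T\gamma$, the formula in [GH, Proposition 8], multiplied by $T$, reads
$$\sup_D\operatorname*{opt}_{k\ge0}\{\Theta(D,1+\alpha k)-\alpha k^2/2\},$$
where opt means sup if $\alpha>0$ and inf otherwise.

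The function $\Theta(D,\cdot)$ is finite and convex. Testing $\zeta=\delta_D$ and using (11) gives $\Theta\le\sqrt D\,a_++K$, so its slopes lie in $[0,\sqrt D]$. By Legendre duality, the expression in braces equals $\sup_h\{\Psi(D,h)-\alpha(h-k)^2/2\}$. Optimizing over $k$, with the minimax theorem if $\alpha<0$, gives $\sup_h\Psi(D,h)$. So the two formulas agree.

## 3. Proof of Theorem 1(b) and (c)

For $S\subset\mathbb R^2$, let $f_n(S)$ be $f_n$ with the integral restricted to $(|x|^2/n,\sum x_i/n)\in S$. Recall that $\|\Sigma\|\le2\kappa+|\alpha|+1$ for all large $n$, almost surely.

**Proposition 9.** If $S$ is bounded, open and meets $\Omega$, then $f_n(S)\to\sup_{S\cap\Omega}\Psi$ almost surely and in mean. Moreover, $\Psi\to-\infty$ at every point of $\partial\Omega$.

*Proof.* By Gaussian concentration, $f_n(S)-\mathbb Ef_n(S)\to0$ almost surely and in $L^1$. Let $Q_\varepsilon$ be the open square of half-side $\varepsilon<1$ centred at $(D,h)\in\Omega$.

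*Local lower bound.* Panchenko [Pa, Theorem 2] proved the following for vector spins with a compactly supported prior. Constrain the self-overlap matrix to an $\varepsilon$-neighbourhood of a given attainable matrix. Then $\lim_{\varepsilon\downarrow0}\liminf_n$ of the free energy is at least the infimum of the Parisi functional over paths and Lagrange multipliers.

Apply this to the spins $(x_i,1)$, with prior proportional to $x^{p-1}dx$ on $[0,R]$ and with disorder acting only on the first coordinate. The self-overlap matrix $\left(\begin{smallmatrix}D&h\\h&1\end{smallmatrix}\right)$ is attainable for large $R$. Only the $(1,1)$ entry of the path enters the functional, and the two relevant multipliers are $-\beta c/2$ and $\beta a$. Adding the deterministic terms $-D/2+h+\alpha h^2/2$ gives
$$\lim_{\varepsilon\downarrow0}\liminf_n\mathbb Ef_n(Q_\varepsilon)\ge\inf\mathcal P^R_{D,h}.$$
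By Lemma 6, the right side tends to $\Psi(D,h)$.

*Local upper bound.* For fixed $n$, the domain of integration lies in $[0,R]^n$ for some finite $R$. So Guerra's non-asymptotic interpolation bound [Pa, Lemmas 1 and 2] applies. Here the derivative along the interpolation is
$$\tfrac14\beta^2\kappa^2\,\mathbb E\big\langle(R_{11}-D)^2-(R_{12}-q_{12})^2\big\rangle\le\tfrac14\beta^2\kappa^2\varepsilon^2,$$
where $R_{ij}=x^i\cdot x^j/n$ and $q_{12}$ is the cascade overlap. This error does not depend on $R$, and $\mathcal P^R\le\mathcal P$. Thus, for finitely supported $\zeta$,
$$\mathbb Ef_n(Q_\varepsilon)\le\mathcal P_{D,h}(\zeta,c,a)+K\varepsilon,$$
with $K$ independent of $n$ and $\varepsilon$. Since $\mathcal P$ is continuous at its regular minimizer, $\lim_\varepsilon\limsup_n\mathbb Ef_n(Q_\varepsilon)\le\Psi(D,h)$.

*The boundary.* On $\{x\geq 0:|x|^2\le An\}$ we have $\mathcal H\le Kn$. The part of this set where $h\le\delta$ has volume at most $(n\delta)^n/n!$. The part where $D-h^2\le\delta$ has volume at most $\sqrt{An}\,(K\sqrt\delta)^{n-1}$. So the limiting free energy of these parts tends to $-\infty$ as $\delta\to0$.

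By the local lower bound, $\Psi\to-\infty$ at $\partial\Omega$. The remaining part of $\bar S\cap\bar\Omega$ is a compact subset of $\Omega$. A finite cover by small squares and the continuity of $\Psi$ finish the proof. ∎

**Convergence of $\lambda_n$.** For $r\ge0$ let $S_r=(r^2,(r+3)^2)\times(0,r+3)$. Let $e$ be a maximizer in the definition of $\lambda_n$. For $\eta\in(0,1]$ and large $n$,
$$\Big(\frac{\|e\|_1}{\sqrt n}-K\eta\Big)r-K_\eta\ \le\ f_n(S_r)-\tfrac12(\lambda_n-1)r^2\ \le\ K(1+r).\tag{12}$$
The upper bound follows from $\log x_i\le x_i$ and the volume of a ball. For the lower bound, integrate over the box $r\sqrt n\,e+(\eta,2\eta)^n$.

By Proposition 9, both $\liminf\lambda_n$ and $\limsup\lambda_n$ lie within $O(1/r)$ of the same deterministic number. Letting $r\to\infty$ shows that $\lambda_n\to\Lambda$ almost surely. We also obtain
$$\Big|\sup_{S_r\cap\Omega}\Psi-\tfrac12(\Lambda-1)r^2\Big|\le K(1+r),\tag{13}$$
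with $K$ uniform for bounded $(\alpha,\kappa)$.

**The case $\Lambda<1$.** By (13) and Proposition 9, $\Psi$ attains its supremum. When $\lambda_n<1-\varepsilon_0$, we have $\mathcal H\le-\varepsilon_0|x|^2/4+Kn$. So the region $|x|^2\ge An$ is negligible for large $A$, and $f_n\to\mathcal F$. Almost surely $\tilde f_n=f_n$ for large $n$, and always $-K(1+\|\Sigma\|)\le\tilde f_n\le K$. Uniform integrability gives $\mathbb E\tilde f_n\to\mathcal F$.

**The case $\Lambda\ge1$.** The Sudakov–Fernique inequality compares $e^\top We$ with $2\sum e_iZ_i$ for independent standard Gaussians $Z_i$. Since $Z_i\le s+(Z_i-s)_+$, for every $s>0$ it gives
$$\mathbb E\max\{e^\top\Sigma e:e\ge0,\ |e|=1,\ \|e\|_1\le\delta\sqrt n\}\le|\alpha|\delta^2+2\kappa\big(s\delta+\sqrt{d(-s)}\big).$$
This is below $1/2$ if $s$ is large and then $\delta$ is small. By concentration, the maximizer in (12) eventually satisfies $\|e\|_1\ge\delta\sqrt n$. Choose $\eta$ with $K\eta\le\delta/2$ and let $r\to\infty$. We get $\mathcal F=\infty$ and $f_n\to\infty$.

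**The strict inequality.** We perturb the replica symmetric bound by one step of symmetry breaking, in the spirit of [To]. Let $\alpha<0$, and let $s<0$ be as in (1). Evaluate $m,d,N$ at $s$, and put
$$k=m/\sqrt d,\qquad c=\kappa\sqrt d,\qquad\Xi=\frac{\kappa(s+B_1)_+^2}{2\sqrt d}.$$
Note that $\alpha k=\kappa s$.

Fix $\rho\in(0,1)$ and small $\mu,\varepsilon>0$. For large $D$, test $\mathcal P_{D,h}$ with $y=(\mu/D)1_{[\rho D,D)}$ on $[0,D)$, with multiplier $c+\varepsilon$, and with $a=1+\alpha k\sqrt D$. Since $\alpha<0$,
$$(1-a)h+\alpha h^2/2\le-\alpha k^2D/2.$$
Bound $U$ by the Cole–Hopf formula and (11), with $c'=\varepsilon$ and $v'=1$. Divide by $D$, let $D\to\infty$, and then let $\varepsilon\to0$. By (13),
$$\Lambda\le\frac2\mu\,\mathbb E\log\mathbb E[e^{\mu\Xi}\mid B_\rho]-\kappa^2\mu\int_\rho^1t\,dt+c-\alpha k^2.$$

As $\mu\downarrow0$, the right side tends to $\kappa(2d-sm)/\sqrt d=\lambda_+$. By the Clark–Ocone formula, its derivative at $\mu=0$ is
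$$\mathbb E\operatorname{Var}(\Xi\mid B_\rho)-\kappa^2\!\int_\rho^1t\,dt=\kappa^2\!\int_\rho^1(\gamma(t)-t)\,dt,\qquad\gamma(t)=\frac1d\,\mathbb E\Big[\mathbb E[(s+B_1)_+\mid B_t]^2\Big].$$
We have $\gamma(1)=1$ and $\gamma'(1-)=N/d$. Since $d=sm+N$ and $s<0$, this slope exceeds $1$. Hence $\gamma(t)<t$ just below $1$. For $\rho$ close to $1$ the derivative is negative, so $\Lambda<\lambda_+$. ∎

## 4. The threshold $1/\sqrt2$

The constant $1/\sqrt2$ enters as $\|Z_+\|_2$, through the positivity of the abundances.

**Lemma 10.** Let $R=\infty$, and let $(\zeta,1,a)$ be regular with $q_0=\min\operatorname{supp}\zeta>0$. Assume the second equation in (7), and that $\Gamma(q)=q$ on $\operatorname{supp}\zeta$. Put $\chi_0=\int_0^Dy\,dt$, so that $c_0=1-\kappa^2\chi_0$. Then, for all $t\in[0,D]$,
$$\mathbb Eu_2(t,X_t)\le\mathbb Eu_2(q_0,X_{q_0})=\chi_0<\frac1{\sqrt2\,\kappa}.\tag{14}$$
If $\kappa\le1/\sqrt2$, then $\Gamma'<1$ on $[0,D]$.

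*Proof.* By (5), $\mathbb Eu_2$ is nonincreasing, and it is constant on $[0,q_0]$. Its initial value is
$$\mathbb Eu_2(D,X_D)+\int_0^Dy\,\Gamma'dt=\beta(D-\Gamma(D))+\beta\int(\Gamma(D)-q)\,\zeta(dq)=\chi_0.$$
There is no drift before time $q_0$, so $X_{q_0}=a+\kappa\sqrt{q_0}\,Z$. Gaussian integration by parts, the positivity of $u_1$ and the Cauchy–Schwarz inequality give
$$\kappa\sqrt{q_0}\,\chi_0=\mathbb E[Zu_1]<\mathbb E[Z_+u_1]\le\sqrt{\Gamma(q_0)/2}=\sqrt{q_0/2}.$$
This proves (14). If $\kappa\le1/\sqrt2$, then $\kappa^2\chi_0<1/2$. Since $0<u_2\le1/c_0$,
$$\Gamma'=\kappa^2\mathbb Eu_2^2\le\frac{\kappa^2\chi_0}{1-\kappa^2\chi_0}<1.\qquad∎$$

**Proof of Theorem 2.** By Lemmas 6 and 7, Lemma 10 applies at any maximizer of $\Psi$. So $\Gamma(t)=t$ has at most one solution, and (8) gives $\zeta=\delta_q$.

Put $\chi=\chi_0=(D-q)/T$. Then $u(q,\cdot)=G_{1-\kappa^2\chi}$, and $X_q$ has the law of $V$. Hence (7), (8) and (14) give (3). Also
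$$\frac{\kappa^2}2\int_0^D ty\,dt=\frac{\kappa^2q\chi}2+\frac{T\kappa^2\chi^2}4,$$
so $\mathcal F$ equals the stated expression at $(h,q,\chi)$.

Conversely, let $(h,q,\chi)$ solve (3), and put $D=q+T\chi>h^2$. The triple $(\delta_q,1,1+\alpha h)$ is regular, with $u_1(0,a)=h$ and $\Gamma(q)=q$. By (5), $\Gamma+T\,\mathbb Eu_2$ is constant on $[q,D]$, and its value is $q+T\chi=D$. Lemma 10 gives $\Gamma'<1$, so $J$ is convex with minimum at $q$. Thus (7) holds, and the stated expression equals $\Psi(D,h)\le\mathcal F$. ∎

**Proof of Theorem 3(a).** Suppose that Dirac Parisi measures exist along a sequence with $T\le\phi\to0$. As above, they give solutions of (3). In this proof write
$$c=1-\kappa^2\chi\in(0,1),\qquad\sigma=\kappa\sqrt q,\qquad s=(1+\alpha h)/\sigma.$$

Integration by parts in the single-site law gives $c\langle x\rangle\ge v$ and $c\langle x^2\rangle=v\langle x\rangle+\phi$. Since $\langle x\rangle^2\le\langle x^2\rangle$, it follows that
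$$v_+\le c\,G_c'(v)\le v_++\sqrt\phi.\tag{15}$$
In particular $h\ge ch\ge1+\alpha h$, so $h\ge1/(1+|\alpha|)$. As $\sigma\ge\kappa h$, the number $\sigma$ is bounded below and $s$ is bounded. Pass to a subsequence with $s\to s_*$.

By (15), the function $g(z)=c\,G_c'(\sigma(s+z))/\sigma$ converges uniformly to $(s_*+z)_+$. In the Gaussian $L^2$ norm, (3) and the inequality $\Gamma'(q)\le1$ read
$$c=\kappa\|g\|,\qquad1=\kappa\Big(\|g\|+\frac{\mathbb E[Zg(Z)]}{\|g\|}\Big),\qquad\|g'\|\le\|g\|.$$
By weak lower semicontinuity, the last inequality gives $N(s_*)\le d(s_*)$. This means $s_*\ge0$, so $N(s_*)\ge1/2$. The middle equation then gives
$$\frac1\kappa=\sqrt{d(s_*)}+\frac{N(s_*)}{\sqrt{d(s_*)}}\ge2\sqrt{N(s_*)}\ge\sqrt2,$$
which contradicts $\kappa>1/\sqrt2$. ∎

## 5. Full replica symmetry breaking: proof of Theorem 3(b)

As in [Zh, Lo], we exclude a gap in the support by studying $\Gamma'$ on it. The mechanism here is different. Near the threshold, Lemma 10 forces $c_0u_2$ to be almost $\{0,1\}$-valued at a maximum of $\Gamma'$. Such a function has too much curvature for $\Gamma'''\le0$ to hold.

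Let $\eta^2=\sqrt2\kappa-1\in(0,10^{-5}]$. Suppose that $q<q'$ lie in the support of a Parisi measure $\zeta$, and that $\zeta((q,q'))=0$. By (8), $\Gamma'$ has average $1$ on $[q,q']$ and is at most $1$ at both ends. So it attains its maximum at some $t\in(q,q')$, where
$$\Gamma'(t)\ge1,\qquad\Gamma''(t)=0,\qquad\Gamma'''(t)\le0.\tag{16}$$
Put
$$\sigma=\kappa\sqrt t,\qquad Y=X_t/\sigma,\qquad w(x)=c_0u_2(t,\sigma x)\in(0,1],\qquad\ell=y(t)\sigma^2/c_0 .$$
Below, $w$ and its derivatives are evaluated at $Y$.

**Step 1: moments.** By (14) and $\Gamma'(t)\ge1$,
$$\mathbb Ew\le\frac{c_0(1-c_0)}{\kappa^2}\le\frac12,\qquad\mathbb Ew^2\ge\frac{c_0^2}{\kappa^2},\qquad c_0>1-\frac\kappa{\sqrt2}=\frac{1-\eta^2}2.$$
Hence $0\le\mathbb E[w(1-w)]\le c_0(1-2c_0)/\kappa^2$. It follows that $c_0\le1/2$ and
$$\mathbb E\min(w,1-w)^2\le\mathbb E[w(1-w)]\le\eta^2.\tag{17}$$
Also $\mathbb Ew^2\ge0.49$. Therefore $\operatorname{Var}w\ge0.24$ and $\frac12\ge\mathbb Ew^3\ge(\mathbb Ew^2)^2/\mathbb Ew\ge0.48$.

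By (5) and (6), the last two conditions in (16) give $\mathbb Ew'^2=2\ell\,\mathbb Ew^3$ and $\mathbb Ew''^2\le12\ell\,\mathbb Ew'^2$. Thus
$$0.9\,\ell\le\mathbb Ew'^2\le\ell,\qquad\|w''\|_2\le3.5\,\ell.\tag{18}$$

**Step 2: the law of $Y$.** For $s\le t$, put $b_s=\kappa^2y(s)u_2(s,X_s)\ge0$. Then
$$\int_0^tb_s\,ds\le\frac{1-c_0}{c_0}\le1.01,\qquad t\,b_s\le\ell.$$
The Malliavin derivative of $Y$ is $\mathcal D_sY=t^{-1/2}\exp\int_s^tb$. The Poincaré inequality on Wiener space gives
$$0.24\le\operatorname{Var}w\le e^{2.02}\,\mathbb Ew'^2\le8\ell,$$
so $\ell\ge0.03$.

Define $\Pi=t^{-1/2}\int_0^t(1-sb_s)\,dB_s$. The function $s\mapsto s\exp\int_s^tb$ has derivative $(1-sb_s)\exp\int_s^tb$. Hence $\int_0^t\mathcal D_sY\cdot t^{-1/2}(1-sb_s)\,ds=1$. Integration by parts on Wiener space now gives the Bismut-type formula
$$\mathbb E\psi'(Y)=\mathbb E[\psi(Y)\Pi]\qquad(\psi\in C^1_b).\tag{19}$$
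The quadratic variation of $\Pi$ is at most $1+t\int_0^tb^2\le1+1.01\ell$. Consequently,
$$\|\Pi\|_4^2\le\sqrt3\,(1+1.01\ell)\le60\,\ell.\tag{20}$$

**Step 3: interpolation.** We use a weighted form of an inequality of Lions and Villani [LV]. For $\varepsilon>0$, let $g$ be either $w+\varepsilon$ or $1-w+\varepsilon$, and put $A=\|g'^2/g\|_2$. Apply (19) to $\psi=g'^3/g$ and use Hölder's inequality:
$$A^2=3\,\mathbb E\frac{g'^2g''}g-\mathbb E\frac{g'^3\,\Pi}g\le3A\|w''\|_2+A^{3/2}\sqrt{1+\varepsilon}\,\|\Pi\|_4.$$
By Young's inequality, (18) and (20),
$$A\le6\|w''\|_2+(1+\varepsilon)\|\Pi\|_4^2\le81(1+\varepsilon)\ell.$$

Write $w'^2=(g'^2/g)\,g$, with the first choice of $g$ on $\{w\le1/2\}$ and the second on $\{w>1/2\}$. Cauchy–Schwarz and (17) give $\mathbb Ew'^2\le162(1+\varepsilon)(\eta+\varepsilon)\ell$. Letting $\varepsilon\to0$,
$$\mathbb Ew'^2\le162\,\eta\,\ell<0.6\,\ell.$$
This contradicts (18). So the support is an interval $[q_0,q_1]$.

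**Step 4: smoothness.** This step follows [AC2]. On $(q_0,q_1)$ we have $\Gamma(t)=t$, so (5) gives $y=\mathbb Eu_3^2/(2\mathbb Eu_2^3)$ almost everywhere. The right side is continuous and $y$ is right-continuous, so the identity holds throughout $(q_0,q_1)$.

By (4), the expectation of any polynomial in $u_2,u_3,\dots$ has time derivative $E_0+yE_1$, where $E_0$ and $E_1$ are expectations of the same kind. By induction, $y\in C^\infty(q_0,q_1)$. ∎

## 6. Non-uniqueness: proof of Theorem 4

Let $\alpha=0$ and $\kappa_c=1/\sqrt2$, so that $\Lambda=\sqrt2\kappa$. Let $\psi_\kappa(D,h)$ denote $\Psi(D,h)-h$ for the model with temperature $1$ and immigration rate $p$.

For general $T$ and $\phi=pT$, the substitution $x=\sqrt T\tilde x$ and Proposition 9 give
$$T^{-1}\Psi(TD,\sqrt T h)=\psi_\kappa(D,h)+rh+\tfrac p2\log T,\qquad r=T^{-1/2}.$$
So we study the maximizers of $\psi_\kappa+rh$ for small $r$.

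Proposition 9 gives two further facts. First, $\psi_\kappa$ is nondecreasing in $\kappa$, because $\mathbb Ef_n(S)$ is even and convex in $\kappa$. Second, $|\psi_\kappa-\psi_{\kappa'}|\le|\kappa-\kappa'|D$, because $\|W\|/\sqrt n\to2$.

**A logarithmic barrier.** At $\kappa=\kappa_c$ and $D=q+1\ge2$, test the triple $(\delta_q,1,0)$. This gives
$$\psi_{\kappa_c}(D,h)\le\mathbb E\,G_{1/2}\big(\sqrt{q/2}\,Z\big)-\frac q4.$$
At temperature $1$ we have
$$G_{1/2}(v)\le\begin{cases}v^2+(p-1)\log(1+v)+K,&v\ge0,\\-p\log|v|+K,&v<0.\end{cases}$$
The first bound follows by completing the square, and the second by dropping the quadratic term. The term $v_+^2$ has mean $q/4$, which cancels. Hence
$$\psi_{\kappa_c}(D,h)\le\frac{p-1}4\log q-\frac p4\log q+K=K-\tfrac14\log(D-1).\tag{21}$$

**Two competing maxima.** Put $L=\psi_{1/4}(2,1)$. By (21) and (13), we can choose $D_1\ge2$ such that
$$\psi_{\kappa_c}<L-1\quad\text{and}\quad\psi_{1/4}+h<L-1\qquad\text{whenever }D\ge D_1.$$
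Take any $T\ge D_1+3$. For $\kappa\in[1/4,\kappa_c)$, monotonicity in $\kappa$ gives $\psi_\kappa+rh<L$ on the strip $D_1\le D\le D_1+3$.

Let $A_-(\kappa)$ and $A_+(\kappa)$ be the suprema of $\psi_\kappa+rh$ over $\{D\le D_1\}$ and $\{D\ge D_1+3\}$ respectively. By Proposition 9, (13) and the Lipschitz bound, both are attained and continuous on $[1/4,\kappa_c)$. Moreover:

- $A_-$ is bounded above, and $A_-\ge L$.
- $A_+(1/4)<L$.
- $A_+(\kappa)\to\infty$ as $\kappa\uparrow\kappa_c$. Indeed, $\sup(\psi_{\kappa_c}+rh)=\infty$ by the case $\Lambda=1$ of Theorem 1(c).

So $A_-(\kappa)=A_+(\kappa)$ for some $\kappa\in(1/4,\kappa_c)$. For this $\kappa$, the function $\Psi$ has two global maximizers whose values of $D$, in the original units, differ by at least $3T$.

By Theorem 2, each has a Parisi measure of the form $\delta_q$ with $D=q+T\chi$. By (14), $0<\chi<2\sqrt2<3$. The two values of $q$ are therefore different. ∎
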